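\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Degrees of stable regular sequences]{Degrees of regular
  sequences stable under the symmetric group: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Galetto, Geramita and Wehlau classified the degrees of maximal
  regular sequences of symmetric polynomials in at most four
  variables, and the degrees of regular sequences of type
  $S^{(2,2)}\oplus S^{(4)}\oplus S^{(4)}$. We give short,
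  self-contained proofs of both theorems. In the first, a single
  formula realizes all possible degrees. In the second, a geometric
  argument that uses no divisibility properties of the degrees
  replaces twelve families of examples.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\CC[x_1,\dots,x_n]$ with its usual grading. A \emph{form} of
degree $k$ is an element of $R_k$, possibly zero, where $R_k=0$ for
$k<0$. We write $V(f_1,\dots,f_t)\subseteq\PP^{n-1}$ for the zero
locus of a list of forms. Thus $n$ forms of positive degree are a
regular sequence exactly when their zero locus is empty.

When a group acts on $R$, one may ask which degrees occur for regular
sequences that respect the action. For the symmetric group $\Sym_n$,
Conca, Krattenthaler and Watanabe \cite{CKW} studied this for power
sums and other symmetric polynomials. Galetto, Geramita and Wehlau
\cite{SCI} showed that an $\Sym_n$-stable complete intersection is
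generated by symmetric polynomials and at most one non-trivial
irreducible representation. The latter is alternating, standard or,
when $n=4$, the representation $S^{(2,2)}$. Their subsequent paper
\cite{GGW} has two classification theorems, which determine the
degrees of:
\begin{enumerate}
\item maximal regular sequences of symmetric polynomials for $n\leq4$
  \cite[Thm.~5]{GGW};
\item regular sequences of type $S^{(2,2)}\oplus S^{(4)}\oplus S^{(4)}$
  \cite[Thm.~43]{GGW}.
\end{enumerate}
We prove both in full, as Theorems \ref{thm:sym} and \ref{thm:22},
without assuming any result from \cite{SCI} or \cite{GGW}.

The original proof of the first theorem is a case analysis, which for
$n=4$ ends in five families of sequences. The theorem can now also be
deduced from a semigroup criterion for arbitrary weighted polynomial
rings, due to Bender and Spaenlehauer \cite[Thm.~3.8]{BS}; see also
Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida
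\cite[Prop.~3.3]{GLY}. Yang and Zhong \cite[App.~A]{YZ} prove the
existence half of that criterion directly, by bounding the dimension
of an incidence variety over each coordinate torus. Our existence
proof needs neither the case analysis nor the criterion. It consists
of ordering the degrees and substituting them into formula
\eqref{eq:formula}.

The only earlier proof of the second theorem that we know is the
original one. It uses the graded character of the coinvariant algebra,
treats low degrees separately, and reduces the remaining degrees to
three regularity conditions, to be verified for each of twelve
families. We keep its idea of describing a copy of $S^{(2,2)}$ by two
symmetric polynomials $h,h'$. The new point is that \emph{any}
symmetric regular sequence $h,h',f_1,f_2$ of the right degrees can be
adjusted to give a solution, so no families are needed.

For completeness, Section \ref{sec:std} also recovers the answer given
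in \cite{GGW} for the standard representation when $n\leq4$. The two
theorems do not depend on it. We have nothing to add on the
alternating type, which \cite[\S2.3]{GGW} handles by splitting off the
Vandermonde determinant.

We use the following standard facts about a closed subset
$X\subseteq\PP^{n-1}$.
\begin{enumerate}
\item[(A)] If $\dim X\geq k$, then any $k$ forms of positive degree
  have a common zero on $X$ \cite[Thm.~I.7.2]{Hartshorne}. In
  particular, if some form of positive degree has no zero on $X$, then
  $X$ is finite.
\item[(B)] For forms of fixed degrees, having no common zero on $X$ is
  a Zariski open condition on their coefficients
  \cite[Thm.~14.1]{Eisenbud}.
\item[(C)] If $X$ is finite and $\varphi_0,\dots,\varphi_k$ are forms
  of equal degree with no common zero on $X$, then
  $\sum_i t^i\varphi_i$ has no zero on $X$ for all but finitely many
  $t\in\CC$. Indeed, its value at each point is a non-zero polynomial
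  in $t$ (compare \cite[Lemma~16]{GGW}).
\end{enumerate}

\section{Sequences of symmetric polynomials}

Recall that $R^{\Sym_n}=\CC[e_1,\dots,e_n]$, where $e_i$ is the
elementary symmetric polynomial of degree $i$, and that
$V(e_1,\dots,e_n)=\emptyset$.

\subsection{Necessary conditions}

Our terminology is that of \cite{GGW}.

\begin{definition}
  An unordered sequence $(d_1,\dots,d_n)$ of positive integers is a
  \emph{regular degree sequence} if there is a regular sequence of
  symmetric forms with these degrees. It is \emph{permissible} if, for
  $1\leq i\leq n$,
  \begin{align}
    \#\{j: i\mid d_j\}&\geq\lfloor n/i\rfloor, \tag{$*$}\\
    \#\{j: d_j\leq i\}&\leq i. \tag{$\dagger$}
  \end{align}
\end{definition}

All the obstructions come from the easy half of the criterion in
\cite{BS,GLY}.

\begin{lemma}\label{lem:nec}
  For every $J\subseteq\{1,\dots,n\}$, a regular degree sequence has
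  at least $\#J$ entries in the additive semigroup $\langle J\rangle$
  generated by $J$.
\end{lemma}

\begin{proof}
  Let $f_1,\dots,f_n$ realize the degrees. If
  $d_j\notin\langle J\rangle$, then $f_j$ lies in the ideal
  $(e_i:i\notin J)$. Hence these $n-\#J$ forms $e_i$, together with
  the $f_j$ for which $d_j\in\langle J\rangle$, have empty zero
  locus. By (A), this takes at least $n$ forms.
\end{proof}

Taking for $J$ the multiples of $i$ gives $(*)$, and taking
$J=\{i+1,\dots,n\}$ gives $(\dagger)$. For $n=4$, the choice
$J=\{3,4\}$ shows that
\begin{equation}
  \text{at least two of the $d_j$ lie outside }\{1,2,5\}.
  \tag{$\ddagger$}
\end{equation}

\subsection{One formula for $n\leq4$}

\begin{theorem}[{\cite[Thm.~5]{GGW}}]\label{thm:sym}
  \leavevmode
  \begin{enumerate}
  \item For $n=2$, being regular, being permissible and satisfying
    $(*)$ are equivalent.
  \item For $n=3$, the regular degree sequences are the permissible
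    ones.
  \item For $n=4$, the regular degree sequences are the permissible
    ones other than $(1,2,5,12\delta)$, $(2,2,5,12\delta)$ and
    $(5,2,5,12\delta)$, where $\delta$ is a positive integer.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The listed exceptions violate $(\ddagger)$, so all the stated
  conditions are necessary. They are also the only permissible
  quadruples that violate $(\ddagger)$. Indeed, if three entries lie
  in $\{1,2,5\}$, then $(*)$ forces one of them to be $2$ and the
  fourth to be a multiple of $12$, while $(\dagger)$ forces one of
  them to be $5$.

  Now let $n=4$ and take a permissible sequence satisfying
  $(\ddagger)$. Label its entries by choosing, in turn and without
  replacement:
  \begin{itemize}
  \item $d_4$ divisible by $4$;
  \item $d_3\notin\{1,2,5\}$, divisible by $3$ if possible;
  \item $d_2\neq1$, even if possible.
  \end{itemize}
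  These choices are available by $(*)$, $(\ddagger)$ and $(\dagger)$
  respectively, and $(*)$ then gives $3\mid d_3d_4$ and
  $2\mid d_2d_3$. Write $d_2=2p+3q$ and $d_3=3r+4s$ in non-negative
  integers, with $q$ and $s$ minimal. If $q>0$, then $d_2$ is odd, so
  $2\mid d_3$. If $s>0$, then $3\nmid d_3$, so $3\mid d_4$. Omitting
  terms with coefficient zero, we may therefore define
  \begin{equation}\label{eq:formula}
    f_1=e_1^{d_1},\qquad f_2=e_2^pe_3^q,\qquad
    f_3=e_3^re_4^s+q\,e_2^{d_3/2},\qquad
    f_4=e_4^{d_4/4}+s\,e_3^{d_4/3}.
  \end{equation}

  Evaluate at a common zero in $\CC^4$. If $e_3\neq0$, then $f_2=0$
  gives $e_2=0$, and $f_3=0$ gives $s>0$ and $e_4=0$, which
  contradicts $f_4=0$. Thus $e_3=0$, and $f_4=0$ gives $e_4=0$. Next,
  $e_2=0$ follows from $f_2=0$ if $q=0$, and from $f_3=0$ if
  $q>0$. Since also $e_1=0$, the point is the origin, and
  \eqref{eq:formula} is a regular sequence.

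  For $n=3$, take $d_3$ divisible by $3$ and $d_2$ as above. Then
  $s=0$, and the same check applies to $f_1,f_2,f_3$. For $n=2$,
  condition $(*)$ alone lets us take $d_2$ even. Then $q=0$, and we
  use $f_1,f_2$.
\end{proof}

\section{The standard representation for $n\leq4$}\label{sec:std}

The next statement is covered in \cite[\S3.4]{GGW} by more general
results, which rely on the work of Lam and Leung \cite{LL} on
vanishing sums of roots of unity. For $n\leq4$, complex conjugation is
enough. The test point used for necessity comes from
\cite[Prop.~27]{GGW}.

\begin{prop}
  Let $2\leq n\leq4$, let $a,d$ be positive integers, and put
  $g=\gcd(n,d)$. Some symmetric form $f$ of degree $a$ makes
  $x_1^d-x_n^d,\dots,x_{n-1}^d-x_n^d,f$ a regular sequence if and only
  if $g\mid a$.
\end{prop}

\begin{proof}
  Regularity means that $f$ vanishes at no vector $Q=(z_1,\dots,z_n)$
  of $d^{\rm th}$ roots of unity. If $\omega$ is a primitive
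  $g^{\rm th}$ root of unity and $Q=(\omega,\dots,\omega^n)$, then
  $\omega Q$ is a rearrangement of $Q$. Hence $\omega^af(Q)=f(Q)$, and
  regularity forces $g\mid a$.

  Conversely, suppose $g\mid a$. Given any $Q$ as above, let $m\geq1$
  be least with $e_m(Q)\neq0$. Since
  $e_{n-1}(Q)=e_n(Q)\overline{e_1(Q)}$, either $m\in\{1,n\}$, or else
  $(n,m)=(4,2)$ and $e_3(Q)=0$. In each case $\prod_i(T-z_i)$ is a
  polynomial in $T^m$. So $m\mid n$, and multiplication by a primitive
  $m^{\rm th}$ root of unity permutes the $z_i$, whence $m\mid d$.
  Thus the forms $e_m^{a/m}$ with $m\mid g$ do not all vanish at any
  $Q$, and (C) provides $f$.
\end{proof}

\section{Sequences of type $S^{(2,2)}\oplus S^{(4)}\oplus S^{(4)}$}

From now on $n=4$, and $a,c,d$ are positive integers. A regular
sequence $g_1,g_2,f_1,f_2$ has type
$S^{(2,2)}\oplus S^{(4)}\oplus S^{(4)}$ and degrees $(a,a,c,d)$ if
$g_1,g_2$ span a copy of $S^{(2,2)}$ in $R_a$, and $f_1,f_2$ are
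symmetric forms of degrees $c,d$.

\subsection{Copies of $S^{(2,2)}$}

We work with the roots of the classical cubic resolvent,
\[
  y_1=x_1x_2+x_3x_4,\qquad y_2=x_1x_3+x_2x_4,\qquad y_3=x_1x_4+x_2x_3.
\]
Their sum is $e_2$. Each transposition in $\Sym_4$ exchanges two of
them and fixes the third, and $\Sym_4$ induces all six permutations of
them. The differences
\begin{equation}\label{eq:diff}
  \begin{split}
    y_1-y_2&=(x_1-x_4)(x_2-x_3),\\
    y_1-y_3&=(x_1-x_3)(x_2-x_4),\\
    y_2-y_3&=(x_1-x_2)(x_3-x_4)
  \end{split}
\end{equation}
are the Specht polynomials of shape $(2,2)$, and we identify their
span with $S^{(2,2)}$.

The following lemma is a version of the normal form in
\cite[\S4.1]{GGW}. We obtain it by the classical device of
interpolating at the $y_i$.

\begin{lemma}\label{lem:copies}
  A non-zero subspace $W\subseteq R_a$ is a copy of $S^{(2,2)}$ if and
  only if it is spanned by the differences of the three forms
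  $hy_i+h'y_i^2$, for some symmetric forms $h,h'$ of degrees
  $a-2,a-4$.
\end{lemma}

\begin{proof}
  The linear map $y_i\mapsto hy_i+h'y_i^2$ is equivariant and
  $S^{(2,2)}$ is irreducible, which gives one implication. For the
  other, let $w_i$ be the image of $y_i-e_2/3$ under an isomorphism
  $S^{(2,2)}\to W$. The $w_i$ are permuted in the same way as the
  $y_i$, and their differences span $W$. Solve
  \[
    h_0+hy_i+h'y_i^2=w_i\qquad(i=1,2,3)
  \]
  for $h_0,h,h'$ by Cramer's rule. By \eqref{eq:diff}, the denominator
  is $\pm\Delta$, where $\Delta=\prod_{i<j}(x_i-x_j)$. A transposition
  of the variables exchanges two rows of each numerator. So the
  numerators are alternating forms, that is, symmetric multiples of
  $\Delta$. Hence $h,h'$ are symmetric forms of degrees $a-2,a-4$, and
  $h_0$ cancels from the differences $w_i-w_j$.
\end{proof}

\subsection{Reduction to symmetric polynomials}

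Since forms may be constant or zero, the next proposition treats all
values of $a$ together.

\begin{prop}\label{prop:reduce}
  A regular sequence of type $S^{(2,2)}\oplus S^{(4)}\oplus S^{(4)}$
  and degrees $(a,a,c,d)$ exists if and only if $(c,d)\neq(1,1)$ and
  there are symmetric forms $h,h',f_1,f_2$ of degrees $a-2,a-4,c,d$
  with
  \begin{equation}\label{eq:empty}
    V(h,h',f_1,f_2)=\emptyset.
  \end{equation}
\end{prop}

\begin{proof}
  Given such a regular sequence $g_1,g_2,f_1,f_2$, Lemma
  \ref{lem:copies} provides $h,h'$ with $g_1,g_2\in(h,h')$, so
  \eqref{eq:empty} holds. Also $(c,d)\neq(1,1)$, because
  $V(g_1,g_2,e_1)\neq\emptyset$ by (A).

  Conversely, assume \eqref{eq:empty} and, without loss of generality,
  $d\geq2$. We first arrange that, in addition,
  \begin{equation}\label{eq:lines}
    V(y_1-y_2,\,y_1-y_3,\,f_1,\,f_2)=\emptyset.
  \end{equation}
  By \eqref{eq:diff}, a point with $y_1=y_2=y_3$ has three equal
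  coordinates. If $e_1$ vanishes there, the point is a permutation of
  $(1:1:1:-3)$, where $\sum_i x_i^d=3+(-3)^d\neq0$. So
  \eqref{eq:lines} holds for the pair $(e_1^c,\sum_i x_i^d)$. By (B),
  with $h,h'$ fixed, conditions \eqref{eq:empty} and \eqref{eq:lines}
  therefore define non-empty open subsets of the vector space
  $R^{\Sym_4}_c\times R^{\Sym_4}_d$. Two such subsets meet, and we
  take $(f_1,f_2)$ in both.

  Next we adjust $h$. Let $X=V(y_1-y_2,f_1,f_2)$. By \eqref{eq:lines},
  $y_1-y_3$ has no zero on $X$, so $X$ is finite by (A). The forms
  $(y_1+y_3)h'$, $e_2h'$ and $h$ have no common zero on $X$. Indeed,
  at such a point $h'\neq0$ by \eqref{eq:empty}, so both $y_1+y_3$ and
  $e_2=2y_1+y_3$ would vanish, giving $y_1=y_3=0$. By (C), there is
  $t\neq0$ such that $(y_1+y_3)h'+te_2h'+t^2h$ has no zero on
  $X$. Replace $h$ by the symmetric form $te_2h'+t^2h$. The ideal
  $(h,h')$ is unchanged, so \eqref{eq:empty} persists, and now
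  $h+h'(y_1+y_3)$ has no zero on $X$.

  Put $u_i=hy_i+h'y_i^2$, and suppose that $u_1=u_2=u_3$ and
  $f_1=f_2=0$ at some non-zero $Q\in\CC^4$. By \eqref{eq:empty}, the
  polynomial $h(Q)T+h'(Q)T^2$ has degree $1$ or $2$. It takes the same
  value at the three numbers $y_i(Q)$, so two of them coincide. After
  permuting the coordinates of $Q$, we may assume that $Q$ represents
  a point of $X$. This is impossible, because neither factor of
  \[
    u_1-u_3=(y_1-y_3)\bigl(h+h'(y_1+y_3)\bigr)
  \]
  has a zero on $X$. Thus $u_1-u_2,\,u_1-u_3,\,f_1,\,f_2$ is a regular
  sequence. It has the required type by Lemma \ref{lem:copies}.
\end{proof}

It remains to read off the degrees.

\begin{theorem}[{\cite[Thm.~43]{GGW}}]\label{thm:22}
  The degrees $(a,a,c,d)$ of regular sequences of type
  $S^{(2,2)}\oplus S^{(4)}\oplus S^{(4)}$ are exactly those for which
  either
  \begin{enumerate}
  \item $a\in\{2,4\}$ and $(c,d)\neq(1,1)$, or
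  \item $a\geq5$ and $(a-2,a-4,c,d)$ is a regular degree sequence.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Apply Proposition \ref{prop:reduce}. For $a=2$ or $a=4$, we obtain
  \eqref{eq:empty} by taking $h=1$ or $h'=1$ respectively. For $a=1$
  or $a=3$, we have $h'=0$ while $h$ is zero or linear, so
  \eqref{eq:empty} fails by (A). For $a\geq5$, forms satisfying
  \eqref{eq:empty} exist precisely when $(a-2,a-4,c,d)$ is a regular
  degree sequence, and then $(c,d)\neq(1,1)$ by $(\dagger)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS} M.~Bender and P.-J.~Spaenlehauer, \emph{Dimension results
    for extremal-generic polynomial systems over complete toric
    varieties}, J. Algebra \textbf{646} (2024), 156--182;
  arXiv:2305.07439.

\bibitem{CKW} A.~Conca, C.~Krattenthaler and J.~Watanabe,
  \emph{Regular sequences of symmetric polynomials},
  Rend. Semin. Mat. Univ. Padova \textbf{121} (2009), 179--199.

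\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view
    toward algebraic geometry}, Graduate Texts in Mathematics 150,
  Springer, 1995.

\bibitem{SCI} F.~Galetto, A.~V.~Geramita and D.~L.~Wehlau,
  \emph{Symmetric complete intersections}, Comm. Algebra \textbf{46}
  (2018); arXiv:1604.01101.

\bibitem{GGW} F.~Galetto, A.~V.~Geramita and D.~L.~Wehlau,
  \emph{Degrees of regular sequences with a symmetric group action},
  Canad. J. Math. \textbf{71} (2019); arXiv:1610.06610. Statement
  numbers refer to the arXiv version of October 2016.

\bibitem{GLY} M.~Gatzweiler, F.~Levic\'an-Santib\'a\~nez and
  A.~Yoshida, \emph{Cyclotomic generating functions, empty weighted
    complete intersections and positivity}, arXiv:2603.22226, 2026.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry},
  Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{LL} T.~Y.~Lam and K.~H.~Leung, \emph{On vanishing sums of
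    roots of unity}, J. Algebra \textbf{224} (2000), 91--109.

\bibitem{YZ} S.~Yang and Y.~Zhong, \emph{Positivity of polynomial
    quotients of $q$-binomial coefficients}, arXiv:2611.38489, 2026.

\end{thebibliography}

\end{document}
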